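\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\X}{\mathcal X}
\renewcommand{\L}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathcal E}
\newcommand{\Bl}{\mathcal S}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb C\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}
\title[Resonance, multinets, and Ceva pencils]{Resonance components, multinets, and Ceva pencils: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

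\begin{abstract}
Falk and Yuzvinsky proved that three structures on a complex projective line arrangement are equivalent: a global component of the first resonance variety, a multinet, and a connected pencil of curves in which the arrangement is a union of three or more fibers. We give a short, self-contained proof of their theorem, including the identification of the line multiplicities and the connectedness of every fiber. The multinet is obtained from the triangle inequality and a sum of squares. The pencil is obtained from B\'ezout's inequality and a choice of least degree. Neither the Vinberg classification nor Stein factorization is needed.
\end{abstract}
\maketitle

\setlength{\parindent}{0pt}
\setlength{\parskip}{.3cm}

\section{Introduction}

The first resonance variety of a line arrangement records the vanishing products of degree-one cohomology classes of its complement. Its description by multinets and pencils of curves, due to Falk and Yuzvinsky \cite{FY}, is a basic tool in the subject. For instance, it is used to bound the dimensions of resonance components \cite{PY}, and in the recent proof of Suciu's conjecture on Chen ranks \cite{AFRS}.

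The main theorem of \cite{FY} (Theorem~3.11 and Corollary~3.12 there) says that an arrangement has a global resonance component of dimension $k-1$ exactly when it carries a multinet with $k$ classes, and that this happens exactly when it is the union of $k\geq 3$ completely reducible fibers of a connected pencil. Moreover, these fibers are the classes of the multinet, with the same multiplicities. The purpose of this paper is to prove all of this by elementary means.

We first fix notation. Let $\L$ be a nonempty finite set of lines in $\CP^2$, and let $\alpha_\ell$ be a linear form defining $\ell\in\L$. Let $\K$ be any field of characteristic zero, $\E$ the exterior algebra over $\K$ on generators $e_\ell$, $\ell\in\L$, and $\partial$ the graded derivation of $\E$ with $\partial e_\ell=1$. We need the Orlik--Solomon algebra $A$ only in degrees one and two. Here $A^1=\E^1=\K^\L$, and $A^2$ is the quotient of $\E^2$ by the span of the elements $\partial(e_\ell e_{\ell'}e_{\ell''})$ with $\ell,\ell',\ell''$ concurrent. The {\em resonance variety} $\R^1(\L)$ consists of $0$ and all members of linearly independent pairs $a,b\in A^1$ with $ab=0$. An irreducible component is {\em global} if no coordinate vanishes identically on it.

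The original proof has two substantial parts. The passage from resonance to multinets rests on the work of Libgober and Yuzvinsky \cite{LY}, who attach a matrix $Q$ to a resonance component and analyze its blocks by the Vinberg classification of generalized Cartan matrices. Marco's independent treatment \cite{Ma} uses the same classification. To pass from multinets to pencils, Falk and Yuzvinsky find a fiber containing each class, compare its multiplicities with the given ones through two opposite inequalities, and exclude residual components by Stein factorization. There are also approaches that apply to arbitrary plane curves. Cogolludo and Marco \cite{CM} use embedded resolutions and the Vinberg classification. Dimca obtains pencils from Arapura's theorem and the tangent cone theorem \cite{Di1}, or from the logarithmic Castelnuovo--de Franchis theorem \cite{Di2}.

We replace each of the two parts by a short direct argument. For the first, we take a null vector in each block of $Q$ and replace its entries by their absolute values. One sum of squares then shows that, after scaling, these are the multiplicities of a multinet. For the second, we consider the curves that attain equality in B\'ezout's inequality at the base points, and choose a pencil of such curves of least degree. Only finitely many such curves have lower degree, and this forces every class of the multinet to be a product of fibers of the chosen pencil. Thus no residual components arise, and no multiplicities have to be compared. Apart from basic facts about complex curves and the open mapping theorem, the only result we quote is B\'ezout's inequality \eqref{bezout}.

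Several ingredients are borrowed, although all are proved here. Lemma~\ref{product} comes from \cite{Fa,LY}. The matrix $Q$, and the idea of comparing its blocks through its semidefiniteness on $\ker\partial$, come from \cite{LY}; see also \cite{Ma}. Passing to absolute values is a standard device of Perron--Frobenius theory, as in \cite[Section~2.6]{Hu}. When the multinet is already given, the kernel of $Q$ is computed by a graph Laplacian in \cite{AFRS}. Lemma~\ref{isotropic}, Proposition~\ref{pen-net}, and the use of connectivity and coprimality in Theorem~\ref{pencil} follow \cite{FY}; for Lemma~\ref{lift} compare also \cite{PY}. The least-degree argument is in the spirit of proofs of L\"uroth's theorem, and it amounts to a direct proof of the case we need of Bertini's theorem on reducible pencils \cite{Za}. Producing a fibration from disjoint divisors with the same class is the theme of \cite{To,Pe,BPS}, and a pigeonhole argument on classes appears in \cite{BPS}.

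The paper is organized as follows. Section~\ref{two} identifies global resonance components with multinets. Section~\ref{three} identifies multinets with collections of completely reducible fibers of Ceva pencils. The theorem of Falk and Yuzvinsky is Corollary~\ref{bigcor}.

\section{Resonance components and multinets}\label{two}

An {\em intersection point} of an arrangement is a point on at least two of its lines. Given a set $\X$ of intersection points, call two distinct lines {\em adjacent}, and write $\ell\sim\ell'$, if they meet outside $\X$. This makes the arrangement into a graph.

\begin{definition}[\cite{FY}]\label{multinet}
A {\em $(k,d)$-multinet} $\N$ on $\L$ consists of a partition of $\L$ into $k\geq3$ {\em classes} $\L_1,\ldots,\L_k$, multiplicities $m:\L\to\Z_{>0}$, and a set $\X$ of intersection points, the {\em base locus}, such that
\begin{enumerate}
\item $\sum_{\ell\in\L_i}m(\ell)=d$ for every $i$;
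\item lines from different classes meet in $\X$;
\item for $p\in\X$, the number $n_p=\sum_{\ell\in\L_i,\,\ell\ni p}m(\ell)$ is the same for every $i$;
\item any two lines of the same class are joined by a chain of adjacent lines.
\end{enumerate}
As in \cite[Remark~2.2]{FY}, we normalize the multiplicities to have greatest common divisor $1$. The numbering of the classes is not part of the structure.
\end{definition}

Conditions (ii) and (iv) together say that the classes are the connected components of the adjacency graph. By (iii), each point of $\X$ lies on a line of every class, and so on at least three lines.

For $a=\sum a_\ell e_\ell\in A^1$ and a point $p$, put $a^p=\sum_{\ell\ni p}a_\ell e_\ell$ and $\partial_pa=\sum_{\ell\ni p}a_\ell$.

\begin{lemma}\label{product}
Let $a,b\in A^1$. Then $ab=0$ in $A$ if and only if
\begin{equation}\label{local}
(\partial_pa)\,b^p=(\partial_pb)\,a^p
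\end{equation}
at every intersection point $p$. If this holds and $a,b$ are linearly independent, then $\partial a=\partial b=0$.
\end{lemma}

\begin{proof}
Let $\E_p\subseteq\E$ be the subalgebra generated by the $e_\ell$ with $p\in\ell$. Two lines meet in exactly one point, so $A^2=\bigoplus_p\E_p^2/\partial\E_p^3$, and the component of $ab$ at $p$ is represented by $a^pb^p$. The complex $(\E_p,\partial)$ is exact, since $\partial z=0$ implies $z=\partial(e_\ell z)$. Hence this component vanishes if and only if $\partial(a^pb^p)=0$, which is \eqref{local}. Summing over $p$ gives $(\partial a)b=(\partial b)a$, and the last assertion follows.
\end{proof}

For a $(k,d)$-multinet $\N$ on a subarrangement $\L'\subseteq\L$, put
$$u_i=\frac1d\sum_{\ell\in\L_i}m(\ell)e_\ell,\qquad
R(\N)=\Bigl\{\sum_{i=1}^kc_iu_i\ \Big|\ c_i\in\K,\ \sum_{i=1}^kc_i=0\Bigr\}.$$
The $u_i$ have disjoint supports, so $\dim R(\N)=k-1\geq 2$.

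\begin{lemma}\label{isotropic}
We have $ab=0$ for all $a,b\in R(\N)$. In particular $R(\N)\subseteq\R^1(\L)$.
\end{lemma}

\begin{proof}
If $p\in\X$, then $\partial_pa=\partial_pb=0$ by condition (iii). If $p\notin\X$, the lines of $\L'$ through $p$ lie in one class $\L_i$, so $a^p$ and $b^p$ are multiples of $u_i^p$. In both cases \eqref{local} holds.
\end{proof}

We turn to the converse. For a subarrangement $\L'$ and a set $\X$ of its intersection points, let
$$W(\L',\X)=\{v\in\K^{\L'}\mid\partial v=0\text{ and }\partial_pv=0\text{ for all }p\in\X\}\subseteq A^1.$$

\begin{theorem}\label{res-net}
Suppose $a,b\in A^1$ are linearly independent and $ab=0$. Then there is a multinet $\N$ on a subarrangement $\L'$, with base locus $\X$, such that $a,b\in R(\N)=W(\L',\X)$.
\end{theorem}

\begin{proof}
Let $\L'=\{\ell\mid(a_\ell,b_\ell)\neq(0,0)\}$, and let $\X$ be the set of points where two lines of $\L'$ with different ratios $[a_\ell:b_\ell]$ meet. At such a point \eqref{local} forces $\partial_pa=\partial_pb=0$. So $a$ and $b$ lie in $W=W(\L',\X)$, by Lemma~\ref{product}. Let $\L_1,\ldots,\L_k$ be the components of the adjacency graph on $\L'$. The ratio $[a_\ell:b_\ell]$ is constant on each component but not on $\L'$, so $k\geq2$.

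Define an operator $Q$ on $\K^{\L'}$ by
\begin{equation}\label{Q}
(Qv)_\ell=\Bigl(\sum_{p\in\ell\cap\X}\partial_pv\Bigr)-\partial v
=(|\ell\cap\X|-1)\,v_\ell-\sum_{\ell'\sim\ell}v_{\ell'}.
\end{equation}
The first expression shows that $Q$ vanishes on $W$ and that, for the usual dot product,
$$v\cdot Qv=\sum_{p\in\X}(\partial_pv)^2-(\partial v)^2.$$
The second shows that $Q$ is a direct sum of integer matrices $Q_i$ acting on the spaces $\K^{\L_i}$. Each $Q_i$ is singular, since it kills the restrictions of $a$ and $b$ to $\L_i$, and these are not both zero.

For each $i$ choose any nonzero rational vector $v_i\in\ker Q_i$. Replace its entries by their absolute values, and scale the result to a vector $u_i$ with $\partial u_i=1$. By \eqref{Q} and the triangle inequality, every entry of $Qu_i$ is at most $0$. Hence, for $i\neq j$,
$$\sum_{p\in\X}(\partial_pu_i-\partial_pu_j)^2
=(u_i-u_j)\cdot Q(u_i-u_j)
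=u_i\cdot Qu_i+u_j\cdot Qu_j\leq0.$$
Therefore $u_i-u_j\in W$. In particular $Qu_i=Qu_j$. These two vectors have disjoint supports, so both are zero.

Now \eqref{Q} shows that if the non-negative vector $u_i$ vanishes at a line of $\L_i$, then it vanishes at all adjacent lines, and hence on all of $\L_i$, which is absurd. So $u_i$ and $v_i$ have no zero entry on $\L_i$. A space of dimension at least two contains a nonzero vector with a zero entry, and $v_i$ was arbitrary. Thus $\ker Q_i$ has dimension one over $\Q$, hence also over $\K$, and is spanned by $u_i$. It follows that
$$W\subseteq\ker Q\cap\ker\partial=\Bigl\{\sum c_iu_i\ \Big|\ \sum c_i=0\Bigr\}\subseteq W.$$
Since $a,b\in W$, this gives $k\geq3$.

Finally, let $d$ be the least common denominator of the entries of all the $u_i$, and put $m(\ell)=d\,(u_i)_\ell$ for $\ell\in\L_i$. Conditions (i) and (iii) of Definition~\ref{multinet} hold because $\partial u_i=1$ and $u_i-u_j\in W$. Conditions (ii) and (iv) hold by the choice of the $\L_i$. A common divisor of the $m(\ell)$ divides $d$ by (i), so it is $1$ by the minimality of $d$.
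\end{proof}

\begin{theorem}\label{components}
The assignment $\N\mapsto R(\N)$ is a bijection from the multinets on $\L$ to the global components of $\R^1(\L)$.
\end{theorem}

\begin{proof}
There are only finitely many spaces $W(\L',\X)$. By Lemma~\ref{isotropic} and Theorem~\ref{res-net}, $\R^1(\L)$ is therefore the union of $\{0\}$ and finitely many linear spaces $R(\N')$, where the $\N'$ are multinets on subarrangements. Linear spaces over an infinite field are irreducible, so the nonzero components are the maximal spaces in this list. Such a component is global if and only if $\N'$ is a multinet on all of $\L$.

If $\N$ is a multinet on $\L$, then $R(\N)$ lies in some component, which must be global. So it remains to show that $R(\N)\subseteq R(\N')$ implies $\N=\N'$, for multinets $\N,\N'$ on $\L$ with base loci $\X,\X'$.

The support of a vector in $R(\N')$ is a union of classes of $\N'$. For distinct $h,i,j$, the class $\L_i$ of $\N$ is the intersection of the supports of $u_i-u_h$ and $u_i-u_j$. Thus the partition of $\N'$ refines that of $\N$. A point of $\X$ then lies on lines from different classes of $\N'$, and so belongs to $\X'$. A point of $\X'$ lies on lines from all classes of $\N'$, hence from all classes of $\N$, and so belongs to $\X$. Therefore $\X=\X'$, and the two multinets have the same adjacency graph and the same classes. Restricting $u_i-u_j$ to $\L_i$, we see that $u_i$ is proportional to the corresponding vector $u_i'$ of $\N'$. Both have coordinate sum $1$, so they are equal, and the normalized multiplicities agree.
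\end{proof}

\section{Multinets and Ceva pencils}\label{three}

By a {\em curve} we mean a nonconstant form in $\C[x,y,z]$, taken up to a scalar; we use the same letter for its zero set. It is {\em completely reducible} if it is a product of linear forms. Write $\mu_p(F)$ for the multiplicity of $F$ at $p$, that is, its order of vanishing there. {\em B\'ezout's inequality} \cite[Section~5.3]{Fu} states that curves $F,G$ with no common factor satisfy
\begin{equation}\label{bezout}
\sum_{p\in\CP^2}\mu_p(F)\,\mu_p(G)\leq\deg F\cdot\deg G.
\end{equation}

A {\em pencil} of degree $d\geq1$ is a two-dimensional vector space of forms of degree $d$, and its {\em fibers} are the curves it contains. Every point lies on some fiber, and a point on two distinct fibers lies on all of them. Points of the latter kind form the {\em base locus}. If the fibers have no common factor, we say the pencil has {\em no fixed component}. Then the base locus $\X$ is finite, and a basis of the pencil defines a rational map $\pi:\CP^2\dashrightarrow\CP^1$. Let $\Bl$ be the blow-up of $\CP^2$ at the points of $\X$.

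\begin{lemma}\label{lift}
Suppose a pencil with no fixed component has three completely reducible fibers. Then at each base point all fibers have the same multiplicity. The map $\pi$ lifts to a regular map $\tilde\pi:\Bl\to\CP^1$, whose fibers are the proper transforms of the fibers of the pencil.
\end{lemma}

\begin{proof}
Let $p\in\X$, and number the three fibers so that $\mu_p(C_1)\leq\mu_p(C_2)\leq\mu_p(C_3)$. Since $C_1$ is a linear combination of $C_2$ and $C_3$, the first two multiplicities are equal, say to $n\geq1$. In affine coordinates $(x,y)$ centered at $p$, the lowest-order terms $f_1,f_2$ of $C_1,C_2$ are binary forms of degree $n$. Their factors are the lines of $C_1$ and of $C_2$ through $p$, so they are coprime. Hence every fiber $sC_1+tC_2$ has lowest-order term $sf_1+tf_2\neq0$, and multiplicity $n$.

In the chart $y=xw$ of the blow-up, the proper transform of this fiber is defined by $sC_1/x^n+tC_2/x^n$. On the exceptional curve $x=0$, the functions $C_1/x^n$ and $C_2/x^n$ restrict to $f_1(1,w)$ and $f_2(1,w)$, which have no common zero. The other chart is symmetric, and the assertion about $\tilde\pi$ follows.
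\end{proof}

\begin{definition}[\cite{FY}]\label{Ceva}
A {\em Ceva pencil} is a pencil with no fixed component and at least three completely reducible fibers which is {\em connected}, meaning that all fibers of $\tilde\pi$ are connected.
\end{definition}

\begin{proposition}\label{pen-net}
Let $C_1,\ldots,C_k$, $k\geq3$, be distinct completely reducible fibers of a Ceva pencil of degree $d$. Then their sets of components, with the multiplicities they have in the $C_i$, are the classes of a $(k,d)$-multinet whose base locus is that of the pencil.
\end{proposition}

\begin{proof}
Conditions (i) and (ii) of Definition~\ref{multinet} are clear, and (iii) follows from Lemma~\ref{lift}. The proper transforms of two distinct lines meet if and only if the lines meet outside $\X$. So (iv) expresses the connectedness of the proper transform of $C_i$.

To check the normalization, suppose $g\geq 1$ divides all the multiplicities. Write $C_1=D_1^g$ and $C_2=D_2^g$, so that $C_1-C_2=\prod_{\zeta^g=1}(D_1-\zeta D_2)$. The curves $D_1,D_2$ meet only in $\X$, where their lowest-order terms are coprime and of equal degree. The same is then true of any two of the $g$ factors, so their proper transforms are disjoint. Connectedness gives $g=1$.
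\end{proof}

For the converse, fix a $(k,d)$-multinet on $\L$, put $C_i=\prod_{\ell\in\L_i}\alpha_\ell^{m(\ell)}$, and let $V$ be the linear span of $C_1,\ldots,C_k$. For $i\neq j$ the curves $C_i,C_j$ are coprime, and $C_i\cap C_j=\X$. Every curve $F\in V$ has degree $d$ and satisfies $\mu_p(F)\geq n_p$ for $p\in\X$. Counting the pairs $(\ell,\ell')\in\L_1\times\L_2$ with weights $m(\ell)m(\ell')$, according to their point of intersection, gives
\begin{equation}\label{squares}
\sum_{p\in\X}n_p^2=d^2.
\end{equation}
For any curve $G$ put
$$\delta(G)=d\cdot\deg G-\sum_{p\in\X}n_p\,\mu_p(G),$$
and call $G$ {\em vertical} if $\delta(G)=0$.

\begin{lemma}\label{vertical}
Vertical curves have the following properties.
\begin{enumerate}
\item An irreducible vertical curve that meets a curve $F\in V$ outside $\X$ divides $F$.
\item Every curve dividing a vertical curve is vertical.
\item Every curve in $V$ is vertical.
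\item If two distinct vertical curves have the same degree, and the same multiplicity at each point of $\X$, then all fibers of the pencil they span are vertical.
\end{enumerate}
\end{lemma}

\begin{proof}
If $G$ is irreducible and does not divide $F\in V$, then \eqref{bezout} gives
$$\delta(G)\geq\sum_{p\notin\X}\mu_p(F)\,\mu_p(G).$$
This proves (i). Since $G$ cannot divide both $C_1$ and $C_2$, it also shows that $\delta\geq0$ on irreducible curves. As $\delta(GH)=\delta(G)+\delta(H)$, we have $\delta\geq0$ on all curves, and (ii) follows. For (iii) and (iv) it now suffices to see that $\delta\leq0$. In (iii) this follows from \eqref{squares}. In (iv) it holds because a linear combination of two curves with the same multiplicity at $p$ has at least that multiplicity at $p$.
\end{proof}

\begin{theorem}\label{pencil}
The span $V$ of $C_1,\ldots,C_k$ is a Ceva pencil. Thus any two of the $C_i$ generate a connected pencil containing all the others. All but finitely many of its fibers are irreducible.
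\end{theorem}

\begin{proof}
There are pencils whose fibers are all vertical, for instance the span of $C_1$ and $C_2$. Choose one, $\Pi$, of the least possible degree $d_0$; we allow fixed components in this choice. Call a vertical curve {\em small} if its degree is less than $d_0$. By Lemma~\ref{vertical}(iv) and the minimality of $d_0$, a small curve is determined by its degree and its multiplicities at the points of $\X$. These are non-negative integers less than $d_0$, so there are only finitely many small curves. Let $Z$ be the union of $\X$ and all small curves.

We claim that {\em a curve $F\in V$ with no small factor is a product of fibers of $\Pi$.} Let $G$ be an irreducible factor of $F$. It is not small, so by Lemma~\ref{vertical}(ii) it divides no small curve. Hence we can choose a point $q\in G$ which lies neither in $Z$ nor on any other component of $F$. Let $P$ be a fiber of $\Pi$ through $q$. An irreducible factor of $P$ through $q$ is vertical, and is not small because $q\notin Z$. It therefore has degree $d_0$, so $P$ is irreducible. By Lemma~\ref{vertical}(i), $P$ divides $F$, and then $P=G$ by the choice of $q$. This proves the claim.

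Let $P_1,P_2$ be a basis of $\Pi$, and let $i\neq j$. Since $C_i$ and $C_j$ are coprime, each small curve divides at most one fiber of the pencil they span. So the claim applies to all but finitely many fibers of that pencil, and in particular to two fibers that span it. Consequently $r=d/d_0$ is an integer, and $C_i$ is a homogeneous polynomial of degree $r$ in $P_1,P_2$. Binary forms split into linear factors, so every $C_i$ is a product of $r$ fibers of $\Pi$.

It follows that the base locus of $\Pi$ lies in $C_1\cap C_2=\X$. Hence each line of $\L$ lies in exactly one fiber of $\Pi$, and adjacent lines lie in the same fiber. By Definition~\ref{multinet}(iv), the $r$ fibers whose product is $C_i$ coincide. Thus every $C_i$ is an $r$th power, and $r$ divides every $m(\ell)$. We conclude that $r=1$ and $V=\Pi$. All but finitely many fibers of $V$ have no small factor, and these are irreducible because $d=d_0$.

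It remains to pass from irreducibility of almost all fibers to connectedness of all fibers. Lemma~\ref{lift} applies to $V$. In the classical topology $\tilde\pi$ is an open map, being holomorphic and nonconstant with values in a curve, and it is a closed map because $\Bl$ is compact. Suppose $\tilde\pi^{-1}(t)$ is disconnected. Cover it by two disjoint open sets $U_1,U_2\subset\Bl$, both of which meet it. Then
$$\bigl(\tilde\pi(U_1)\cap\tilde\pi(U_2)\bigr)\setminus\tilde\pi\bigl(\Bl\setminus(U_1\cup U_2)\bigr)$$
is an open neighborhood of $t$ over which every fiber is disconnected. This is impossible, since all but finitely many fibers of $\tilde\pi$ are irreducible curves, and these are connected.
\end{proof}

Combining Theorem~\ref{components}, Proposition~\ref{pen-net}, and Theorem~\ref{pencil}, we obtain the theorem of Falk and Yuzvinsky.

\begin{corollary}\label{bigcor}
For a line arrangement $\L$ in $\CP^2$ and an integer $k$, these conditions are equivalent:
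\begin{enumerate}
\item $\R^1(\L)$ has a global component of dimension $k-1$;
\item there is a $(k,d)$-multinet on $\L$, for some $d$;
\item $k\geq3$, and $\L$ consists of the components of $k$ completely reducible fibers of a Ceva pencil of some degree $d$.
\end{enumerate}
More precisely, the global components, the multinets, and the sets of fibers in \textup{(iii)} correspond bijectively. The multinet $\N$ corresponds to the component $R(\N)$ and to the fibers $\prod_{\ell\in\L_i}\alpha_\ell^{m(\ell)}$, $1\leq i\leq k$.
\end{corollary}

We close with an example showing why connectedness has to be tested on $\Bl$, as it is in the definition given in \cite{FY}.

\begin{example}
The curves
$$C_1=(x^2-z^2)(y^2+z^2),\quad C_2=(x^2+z^2)(y^2-z^2),\quad C_3=(x^2-y^2)z^2$$
satisfy $C_1-C_2=2C_3$. They define a $(3,4)$-multinet. Indeed, condition (iii) follows from Lemma~\ref{lift}, and the three classes are connected through the points $[\pm1:\pm\sqrt{-1}:1]$, $[\pm\sqrt{-1}:\pm1:1]$, and $[1:\pm1:0]$ respectively, none of which is a base point. By Theorem~\ref{pencil} the pencil is connected. Yet the fiber
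$$C_1+C_2=2(xy-z^2)(xy+z^2)$$
consists of two conics which meet only at the base points $[1:0:0]$ and $[0:1:0]$. They are tangent there, so their proper transforms do meet. Thus the rephrasing of connectedness that precedes \cite[Definition~3.3]{FY}, which forbids a fiber to split into pieces meeting only in the base locus, is too strong for fibers that are not unions of lines.
\end{example}

\begin{thebibliography}{99}

\bibitem{AFRS} M.~Aprodu, G.~Farkas, C.~Raicu, and A.~Suciu, {\em Suciu's Conjecture on hyperplane arrangements}, arXiv:2610.06683.

\bibitem{BPS} F.~Bogomolov, A.~Pirutka, and A.~Silberstein, {\em Families of disjoint divisors on varieties}, arXiv:1504.05534.

\bibitem{CM} J.~I.~Cogolludo-Agust\'{\i}n and M.~\'A.~Marco Buzun\'ariz, {\em The Max Noether Fundamental Theorem is combinatorial}, arXiv:1002.2325.

\bibitem{Di1} A.~Dimca, {\em Pencils of plane curves and characteristic varieties}, arXiv:math/0606442.

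\bibitem{Di2} A.~Dimca, {\em Characteristic varieties and logarithmic differential $1$-forms}, arXiv:0805.4377.

\bibitem{Fa} M.~Falk, {\em Arrangements and cohomology}, Ann. Comb. {\bf 1} (1997), 135--157.

\bibitem{FY} M.~Falk and S.~Yuzvinsky, {\em Multinets, resonance varieties, and pencils of plane curves}, Compos. Math. {\bf 143} (2007), 1069--1088; arXiv:math/0603166.

\bibitem{Fu} W.~Fulton, {\em Algebraic Curves}, W.~A.~Benjamin, New York, 1969.

\bibitem{Hu} J.~E.~Humphreys, {\em Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem{LY} A.~Libgober and S.~Yuzvinsky, {\em Cohomology of the Orlik--Solomon algebras and local systems}, Compositio Math. {\bf 121} (2000), 337--361.

\bibitem{Ma} M.~\'A.~Marco Buzun\'ariz, {\em Resonance varieties, admissible line combinatorics and combinatorial pencils}, arXiv:math/0505435.

\bibitem{Pe} J.~V.~Pereira, {\em Fibrations, divisors and transcendental leaves}, J. Algebraic Geom. {\bf 15} (2006), 87--110.

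\bibitem{PY} J.~V.~Pereira and S.~Yuzvinsky, {\em Completely reducible hypersurfaces in a pencil}, Adv. Math. {\bf 219} (2008), 672--688; arXiv:math/0701312.

\bibitem{To} B.~Totaro, {\em The topology of smooth divisors and the arithmetic of abelian varieties}, Michigan Math. J. {\bf 48} (2000), 611--624.

\bibitem{Za} O.~Zariski, {\em Pencils on an algebraic variety and a new proof of a theorem of Bertini}, Trans. Amer. Math. Soc. {\bf 50} (1941), 48--70.

\end{thebibliography}

\end{document}
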